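\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\pt}[1]{\par\medskip\noindent{\bf #1.}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Monotonicity and uniqueness at all densities\\ for the simple equation of the Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lieb's simple equation ties the density $\rho$ of a repulsive Bose gas to its energy per particle $e$. Carlen, Jauslin and Lieb showed that $e$ determines $\rho$, and conjectured that $\rho(e)$ is strictly increasing.
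(1) We prove this conjecture, for all energies and in all dimensions. The potential need not be symmetric or small, and it may have a hard core. Consequently the physical solution at a given density is unique.
(2) We show that uniqueness can fail without the physical condition $u\le1$: in every dimension there is a smooth positive potential with an integrable solution that changes sign.
(3) For even, square-integrable potentials in dimension at most three, we prove that $\rho e(\rho)$ is convex at high density.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In 1963 Lieb \cite{Li63} proposed to compute the ground state energy of a Bose gas from the {\it simple equation}
\begin{equation}\label{simple}
\boxed{\ (-\Delta+4e+\V(x))\,u(x)=\V(x)+2e\rho\,(u*u)(x)\ }
\end{equation}
for a real integrable function $u$ on $\R^d$, together with the constraint
\begin{equation}\label{energy}
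e=\frac\rho2\int(1-u(x))\V(x)\,dx .
\end{equation}
The function $\V\ge0$ is the pair potential, $\rho>0$ is the density and $e>0$ is the energy per particle. Since $1-u$ stands for a correlation function, only solutions with $u\le1$ are physical.

The rigorous theory begins with Carlen, Jauslin and Lieb \cite{CJL20}. For $\V\in L^1\cap L^p$, $p>\max\{\frac d2,1\}$, their Theorem 1.3 says that each $e>0$ determines exactly one density $\rho(e)$ and exactly one physical solution. The function $\rho(e)$ is continuous and takes all positive values. In the gas, however, it is the density that is given, and their theorem allows one density to correspond to several energies. They conjectured \cite[Section 7]{CJL20} that this does not happen, that is, that $\rho(e)$ is strictly increasing.

The best previous result is \cite[Theorem 1.3]{CJL21}. It treats $d=3$ and radial potentials with $(1+|x|^4)\V\in L^1\cap L^2$, and gives monotonicity in the two ranges
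\[
e<\frac{\sqrt2\,\pi^3}{\|\V\|_1^2}\qquad\text{and}\qquad e>\frac{8\|\V\|_2^4}{\pi^4}.
\]
For $\V=\exp(-|x|)$ this leaves out $0.07\le e\le0.81$. The gap exhausts $(0,\infty)$ as the coupling grows. The general problem is discussed in \cite{Ja22,Ja23}. Recently Bahri and Jauslin \cite{BJ26} constructed the solution at fixed $e$ for hard spheres in $\R^3$, and they note that the invertibility of $\rho(e)$ is open there too.

We prove the conjecture in a setting that contains all of these cases. Two observations describe that setting.

\pt{1} If $\V$ is integrable and $u\in L^1\cap L^\infty$, integrating (\ref{simple}) gives $\frac\rho{2e}\int(1-u)\V=1-(1-\rho\int u)^2$. As in \cite{CJL20}, we may therefore replace (\ref{energy}) by
\begin{equation}\label{mass}
\rho\int u(x)\,dx=1 .
\end{equation}

\pt{2} The operator $G_e=(-\Delta+4e)^{-1}$ is convolution with the Yukawa potential $Y_{4e}$, which is even, strictly positive and of integral $1/4e$. For a bounded function $U\ge0$ let
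\[
K_e^U:=(-\Delta+4e+U)^{-1}=\int_0^\infty\exp(-4et)\exp(t(\Delta-U))\,dt .
\]
We use the following standard facts. The operator $K^U_e$ has a symmetric kernel with $0\le K_e^U(x,y)\le Y_{4e}(x-y)$. This kernel decreases when $e$ or $U$ increases. It inverts $-\Delta+4e+U$ both on $L^1$ and on $L^\infty$, with $\Delta$ taken in the sense of distributions. In particular $K_e^UU=1-4eK_e^U1$.

Call a measurable $\V:\R^d\to[0,\infty]$ {\it admissible} if it is not zero almost everywhere and is integrable outside some closed ball $B$ centered at the origin. The truncations $\V_j:=\min\{\V,j\}$, $j\ge1$, are then bounded and integrable. Define
\begin{equation}\label{Kdef}
K_e:=\lim_{j\to\infty}K_e^{\V_j},\qquad \varphi_e:=1-4eK_e1=\lim_{j\to\infty}K_e^{\V_j}\V_j ,
\end{equation}
the first limit being a decreasing limit of kernels. For admissible $\V$, the simple equation means
\begin{equation}\label{fixed}
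u=\varphi_e+2e\rho\,K_e(u*u).
\end{equation}

When $\V\in L^1$ and $u\in L^1\cap L^\infty$, this is equivalent to (\ref{simple}). Indeed, (\ref{simple}) gives $u=K_e^{\V_j}[\V_j+2e\rho\, u*u+(\V-\V_j)(1-u)]$, and the last term tends to zero in $L^1$. Conversely, if (\ref{fixed}) holds, the functions $K_e^{\V_j}[\V_j+2e\rho\,u*u]$ converge boundedly to $u$, and their differential equations pass to the limit. For hard spheres, $K_e$ is the Dirichlet resolvent of the exterior of the core, and (\ref{fixed}) with (\ref{mass}) is the system studied in \cite{BJ26}.

\begin{Theorem}[existence, uniqueness and monotonicity]\label{main}
Let $d\ge1$ and let $\V$ be admissible.
\begin{enumerate}
\item[(i)] For each $e>0$ there is exactly one $\rho=\rho(e)>0$ for which (\ref{fixed}) and (\ref{mass}) have a solution $u\ge0$. This solution is unique, and $u\le1$.
\item[(ii)] The function $\rho(e)$ is strictly increasing. More precisely, for every $e_0>0$ there is a constant $c>0$ such that
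\begin{equation}\label{quant}
\boxed{\ \frac1{\rho(e_1)^2}-\frac1{\rho(e_2)^2}\ge c\,(e_2^2-e_1^2)\qquad\text{for }0<e_1<e_2\le e_0 .\ }
\end{equation}
\item[(iii)] The function $\log(e\rho(e))$ is concave. The map $e\mapsto\rho(e)$ is a locally bi-Lipschitz bijection of $(0,\infty)$ onto an interval $(0,\rho_{\max})$, and $\rho_{\max}=\infty$ if $\V$ is integrable.
\end{enumerate}
\end{Theorem}

By \cite[Theorem 1.1]{CJL20}, if $\V\ge0$ is integrable, every integrable solution of (\ref{simple})--(\ref{energy}) with $u\le1$ is non-negative. Combining this with Theorem \ref{main} gives uniqueness at fixed density under the original hypotheses of \cite{CJL20}.

\begin{Corollary}[uniqueness at fixed density]\label{cor}
Let $\V\in L^1(\R^d)\cap L^p(\R^d)$, $p>\max\{\frac d2,1\}$, be non-negative and non-zero. For every $\rho>0$ there is exactly one pair $(e,u)$, with $e>0$, $u$ integrable and $u\le1$, that solves (\ref{simple})--(\ref{energy}). The energy $e(\rho)$ is strictly increasing and locally Lipschitz.
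\end{Corollary}

\noindent{\bf Remarks}:
\begin{itemize}
\item For hard spheres $u=1$ on the core, so $\rho_{\max}$ is finite by (\ref{mass}). There is exactly one non-negative solution at each density below $\rho_{\max}$, and none at any other density.
\item The formula for $\rho'(e)$ in \cite{CJL21} reduces monotonicity to the positivity of $\int h\,(2u-\rho\,u*u)$, where $h\ge0$ solves the adjoint of the linearized equation. Our new step is to write this integral as an average, over $y\in\R^d$, of an expression involving $\V$ and its translate by $y$. A comparison with the {\it sum} of these two potentials shows that the expression is non-negative for every $y$. No smallness is needed.
\end{itemize}

One may ask whether the condition $u\le1$ in Corollary \ref{cor} is automatic. In the remark after \cite[Theorem 1.2]{CJL20}, the authors observe that a solution violating it must also take negative values, and express the belief that no such solution exists. For some potentials one does.

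\begin{Theorem}[solutions that change sign]\label{sign}
For every $d\ge1$ there are a smooth radial potential with $0<\V(x)\le C(1+|x|)^{-d-3}$, numbers $e,\rho>0$, and a smooth, bounded, integrable solution $u$ of (\ref{simple})--(\ref{energy}) with $\min u<0$ and $\max u>1$.
\end{Theorem}

A second conjecture of \cite{CJL20} is that $\rho e(\rho)$ is convex. This is known at low density in $d=3$, for sufficiently regular radial potentials \cite[Theorem 1.5]{CJL21}. We do not settle it in general, but we can treat the opposite regime.

\begin{Theorem}[convexity at high density]\label{convex}
Let $d\le3$, and let $\V\in L^1\cap L^2$ be non-negative, even and non-zero. Then $\rho e(\rho)$ is real analytic and strictly convex for all sufficiently large $\rho$.
\end{Theorem}

Section \ref{sec:free} studies (\ref{fixed}) with $e$ and $\rho$ as independent parameters. Section \ref{sec:key} contains the main inequality, and Section \ref{sec:main} deduces Theorem \ref{main} from it. Theorems \ref{sign} and \ref{convex} are proved in Sections \ref{sec:sign} and \ref{sec:convex}. Section \ref{sec:open} lists what remains open.

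\section{The equation without the constraint}\label{sec:free}

The linearization of (\ref{fixed}) is easy to invert on $L^1$ when $\rho\int u<1$. We therefore work with such solutions, and reach (\ref{mass}) as a limit. In this section $\V$ is admissible. We use repeatedly that $4eK_e$ is a contraction on $L^1$.

First, $\varphi_e$ is positive and integrable. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B$. Then $K_e^{\V_j}(\V_j\chi)=\chi-K_e^{\V_j}(-\Delta+4e)\chi\le\chi+G_e|\Delta\chi|$. The second limit in (\ref{Kdef}) is increasing, so
\begin{equation}\label{phi}
0<G_{e+1/4}\V_1\le K_e^{\V_1}\V_1\le\varphi_e\le\chi+G_e\big(|\Delta\chi|+\V\,1_{B^c}\big)\in L^1 .
\end{equation}

For $e>0$ and $\rho\ge0$, consider the iteration from the beginning of \cite[Section 3]{CJL20}:
\begin{equation}\label{iter}
u^{(0)}=0,\qquad u^{(n+1)}=\varphi_e+2e\rho\,K_e(u^{(n)}*u^{(n)}).
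\end{equation}
It increases to the smallest solution $u_{e,\rho}$ of (\ref{fixed}) with values in $[0,\infty]$. Put
\[
m(e,\rho):=\rho\int u_{e,\rho}\in[0,\infty].
\]

\begin{Lemma}\label{lem:exist}
For each $e>0$ there is a number $\rho(e)>0$ with the following properties.
\begin{enumerate}
\item[(a)] On $[0,\rho(e)]$, the function $m(e,\cdot)$ increases strictly and continuously from $0$ to $1$. For $\rho>\rho(e)$ we have $m(e,\rho)>1$.
\item[(b)] If $\rho\le\rho(e)$, then $0\le u_{e,\rho}\le1$.
\item[(c)] Part (i) of Theorem \ref{main} holds, and $\frac12\le\rho(e)\int\varphi_e\le1$.
\item[(d)] If $\V$ is bounded, the set $\{(e,\rho):0<\rho<\rho(e)\}$ is open, and on it $(e,\rho)\mapsto u_{e,\rho}\in L^1$ is continuously differentiable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Two integrable solutions $v,v'$ of (\ref{fixed}) satisfy
\begin{equation}\label{diff}
\|v-v'\|_1\le\tfrac\rho2\big(\|v\|_1+\|v'\|_1\big)\|v-v'\|_1 .
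\end{equation}
Let $v$ be a real solution with $\rho\|v\|_1<1$. As in \cite[Lemma 2.1]{CJL20}, its negative part obeys $v_-\le4e\rho K_e(v_+*v_-)$. Thus $\|v_-\|_1\le\rho\|v_+\|_1\|v_-\|_1$, and $v\ge0$. Then $v\ge u_{e,\rho}$, and (\ref{diff}) gives $v=u_{e,\rho}$.

The derivative of $v\mapsto2e\rho K_e(v*v)$ has norm at most $\rho\|v\|_1$ on $L^1$. Wherever $m(e,\rho)<1$, including at $\rho=0$, the implicit function theorem therefore continues $u_{e,\rho}$ to a $C^1$ family of solutions for nearby $\rho\ge0$. By the previous paragraph, these solutions are again the $u_{e,\rho}$. If $\V$ is bounded, $K_e$ and $\varphi_e=K_e\V$ are smooth in $e$, and the argument applies to both parameters jointly.

Now $m/\rho$ is non-decreasing in $\rho$ and at least $\int\varphi_e$. Hence $\{\rho:m<1\}$ is an interval $[0,\rho(e))$ with $0<\rho(e)\le1/\int\varphi_e$. As a supremum of polynomials in $\rho$, the function $m$ is lower semicontinuous. It follows that $m(e,\rho(e))=1$ and that $m$ is left continuous there. This proves (a) and (d).

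If $\rho\le\rho(e)$ and $u^{(n)}\le1$, then $\rho\,u^{(n)}*u^{(n)}\le1$, and so
\begin{equation}\label{oneminus}
1-u^{(n+1)}=K_e\big(4e-2e\rho\,u^{(n)}*u^{(n)}\big)\ge0 .
\end{equation}
This proves (b) by induction.

By (a), $u_{e,\rho(e)}$ satisfies (\ref{mass}). Integrating (\ref{fixed}) for this solution gives $1\le\rho(e)\int\varphi_e+\frac12$. Finally, let $v\ge0$ solve (\ref{fixed}) and (\ref{mass}) for some $\rho$. Then $v\ge u_{e,\rho}$, so $m(e,\rho)\le1$. If $m(e,\rho)<1$, then (\ref{diff}) forces $v=u_{e,\rho}$, which contradicts (\ref{mass}). So $m(e,\rho)=1$, whence $\rho=\rho(e)$ and $v=u_{e,\rho}$.
\end{proof}

The next lemma reduces everything to bounded potentials. For hard spheres in $\R^3$ it is proved, with a rate, in \cite{BJ26}.

\begin{Lemma}\label{lem:trunc}
Let $\rho_j(e)$ be the density function of $\V_j$. Then $\rho_j(e)\to\rho(e)$ for every $e>0$.
\end{Lemma}

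\begin{proof}
Let $u_j^{(n)}$ be the iterates (\ref{iter}) for $\V_j$. Take first $\rho=\rho(e)$. The function to which $K_e$ is applied in (\ref{oneminus}) is non-negative, and $K_e^{\V_j}\ge K_e$. By induction $u_j^{(n)}\le u^{(n)}$, so $\rho_j(e)\ge\rho(e)$ by Lemma \ref{lem:exist}(a).

For any $\rho$ we have $u_j^{(n+1)}\ge K_e^{\V_j}\V_j+2e\rho K_e(u_j^{(n)}*u_j^{(n)})$. Fatou's lemma and induction give $u^{(n)}\le\liminf_ju_j^{(n)}$. If $\rho\le\rho_j(e)$ for infinitely many $j$, then $\rho\int u^{(n)}\le1$ for all $n$, and so $\rho\le\rho(e)$.
\end{proof}

\begin{Lemma}\label{lem:cont}
The function $\log(e\rho(e))$ is concave, and $\rho(e)\to0$ as $e\to0$. If $\V$ is integrable, $\rho(e)\to\infty$ as $e\to\infty$.
\end{Lemma}

\begin{proof}
For the concavity we may take $\V$ bounded, by Lemma \ref{lem:trunc}. We adapt Kingman's argument for positive matrices \cite{Ki61}. With $\ell=\log(e\rho)$, the iteration reads
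\[
u^{(n+1)}=\int_0^\infty\exp(-4et)\exp(t(\Delta-\V))\big[\V+2\exp(\ell)\,u^{(n)}*u^{(n)}\big]\,dt .
\]
Log-convexity is preserved by products and, by H\"older's inequality, by sums and integrals. Hence each $\rho\int u^{(n)}=\frac1e\exp(\ell)\int u^{(n)}$ is log-convex in $(e,\ell)$. The set on which all of these are at most $1$ is convex, and it equals $\{\ell\le\log(e\rho(e))\}$.

As $e\downarrow0$, the function $v_e:=K_e^{\V_1}\V_1$ increases to a limit $v$ with $0<v\le1$ and $-\Delta v=\V_1(1-v)$. If $v$ were integrable, then $\int\V_1(1-v)=\lim4e\int v_e=0$. Then $v$ would be harmonic and integrable, hence zero. So $\int\varphi_e\ge\int v_e\to\infty$, and $\rho(e)\to0$ by Lemma \ref{lem:exist}(c). If $\V\in L^1$, then $\int\varphi_e\le\|\V\|_1/4e$, and the same lemma gives $\rho(e)\ge2e/\|\V\|_1$.
\end{proof}

\section{An inequality for two translates of the potential}\label{sec:key}

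In this section $\V$ is admissible and bounded, and $0<\rho<\rho(e)$. We write $u=u_{e,\rho}$ and $m=m(e,\rho)<1$, and set
\[
g:=1-u\ge0,\qquad W:=\frac{\V}{4e},\qquad Y:=4eY_{4e}.
\]
Let $\pr f{f'}=\int ff'$ and $\tau_yf=f(\cdot-y)$. Let $Pf=\rho\,u*f$, with transpose $P^*f(x)=\rho\pr f{\tau_xu}$. Both have norm $m$ on $L^1$ and on $L^\infty$. Define the translation invariant operators
\[
T:=1-\frac\Delta{4e},\qquad M:=T-\tfrac12P,\qquad L:=T-P,\qquad L^*:=T-P^* .
\]
The inverse of $T$ is convolution with the even probability density $Y$.

For bounded $U\ge0$, the operator $R_U=(T+U)^{-1}$ is a positivity preserving contraction on $L^1$ and on $L^\infty$. Since $m<1$, on both spaces
\[
(L+U)^{-1}=\sum_{n\ge0}(R_UP)^nR_U ,
\]
and likewise for $M$ and $L^*$. All three inverses preserve positivity, and
\begin{equation}\label{ML}
(M+U)^{-1}f\le(L+U)^{-1}f\qquad\text{for }f\ge0 .
\end{equation}
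Moreover $(L^*+U)^{-1}$ is the transpose of $(L+U)^{-1}$. Thus $\pr{(L^*+U)f}{f'}=\pr f{(L+U)f'}$ whenever $f,\Delta f$ lie in one of the spaces $L^1,L^\infty$ and $f',\Delta f'$ lie in the other. Every integration by parts below is of this kind.

Equation (\ref{simple}) says that $(M+W)u=W$. Since $P1=m$, it follows that
\begin{equation}\label{eqs}
Mu=Wg,\qquad(M+W)g=1-\tfrac m2,\qquad(L+W)g=1-m+\tfrac12Pu .
\end{equation}
Let $h>0$ be the bounded solution of
\begin{equation}\label{h}
(L^*+W)h=1-m ,
\end{equation}
and put
\[
N:=\pr h{u-\tfrac12Pu},\qquad D:=\pr hW>0 .
\]
Pairing $h$ with $(L+W)u=W-\frac12Pu$ gives
\begin{equation}\label{D}
D=\tfrac12\pr h{Pu}+\frac{m(1-m)}\rho .
\end{equation}

The following is the analog, for $m<1$, of the formula for $\rho'(e)$ in \cite{CJL21}.

\begin{Lemma}\label{lem:deriv}
We have $(1-m)\,e\,\partial_em=-\rho N$ and $(1-m)\,\partial_\rho m=D$.
\end{Lemma}

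\begin{proof}
By Lemma \ref{lem:exist}(d) we may differentiate (\ref{fixed}) in $L^1$. Using $\partial_eK_e=-4K_e^2$, we get
\[
(L+W)\,e\,\partial_eu=-u+\tfrac12Pu,\qquad(L+W)\,\rho\,\partial_\rho u=\tfrac12Pu .
\]
Pair both equations with $h$. The first gives $(1-m)\,e\int\partial_eu=-N$. The second gives $(1-m)\rho\int\partial_\rho u=\frac12\pr h{Pu}$. Since $\partial_\rho m=m/\rho+\rho\int\partial_\rho u$, we conclude by (\ref{D}).
\end{proof}

We must therefore show that $N>0$. For $y\in\R^d$ define the bounded function
\begin{equation}\label{E}
E(y):=\pr{\tau_yh}{Wg}+\pr h{\tau_y(Wg)}-\pr{Wh}{\tau_yg}.
\end{equation}

\begin{Lemma}[averaging identity]\label{lem:avg}
For every $x\in\R^d$,
\begin{equation}\label{avg}
\pr h{\tau_xu+\tau_{-x}u}-\pr h{Pu}=\int\big(Y(y-x)+Y(y+x)\big)E(y)\,dy .
\end{equation}
In particular, $N=\int Y(y)E(y)\,dy$.
\end{Lemma}

\begin{proof}
Since $T=2M-L$, we have $Tu=2Wg-Lu$. Using (\ref{h}), then $u=1-g$ and (\ref{D}), we find
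\begin{align*}
\pr h{\tau_yTu}&=2\pr h{\tau_y(Wg)}+\pr{Wh}{\tau_yu}-\frac{m(1-m)}\rho\\
&=2\pr h{\tau_y(Wg)}-\pr{Wh}{\tau_yg}+\tfrac12\pr h{Pu}.
\end{align*}
Integrate against $Y(y-x)+Y(y+x)$, which has total mass $2$. On the left we obtain $\pr h{\tau_xu+\tau_{-x}u}$, because $u=Y*Tu$. The weight is even in $y$. On the right we may therefore replace one of the two copies of $\pr h{\tau_y(Wg)}$ by $\pr h{\tau_{-y}(Wg)}=\pr{\tau_yh}{Wg}$. This gives (\ref{avg}), and $x=0$ gives the formula for $N$.
\end{proof}

\begin{Lemma}[two translates]\label{lem:key}
Fix $y\in\R^d$, and let $h_y\ge0$ be the bounded solution of
\[
(L^*+W+\tau_yW)\,h_y=1-m .
\]
Then $h_y\le h$, and
\begin{equation}\label{key}
E(y)\ge\pr{h-h_y}{1-m+\tfrac12\tau_yPu}\ge0 .
\end{equation}
\end{Lemma}

\begin{proof}
Write $\tilde f=\tau_yf$. The functions $\tilde u,\tilde g,\tilde h$ satisfy (\ref{eqs}) and (\ref{h}) with $\tilde W$ in place of $W$, and with the same operators $P$, $M$, $L$, $L^*$. Subtracting equations,
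\begin{equation}\label{hdiff}
(L^*+W)(h-h_y)=\tilde Wh_y,\qquad(L^*+\tilde W)(\tilde h-h_y)=Wh_y .
\end{equation}
Hence $h-h_y$ and $\tilde h-h_y$ are non-negative and integrable. We treat separately the two terms of
\[
E(y)=\pr{\tilde h}{Wg}+\pr h{(\tilde W-W)\tilde g}.
\]

\pt{1} By the second equation in (\ref{eqs}) and its translate,
\[
(M+\tilde W)(\tilde g-g)=(W-\tilde W)g\le Wg .
\]
With (\ref{ML}) this gives $\tilde g\le g+(L+\tilde W)^{-1}Wg$. By the second equation in (\ref{hdiff}),
\begin{equation}\label{first}
\pr{\tilde h}{Wg}=\pr{Wh_y}{g+(L+\tilde W)^{-1}Wg}\ge\pr{Wh_y}{\tilde g}.
\end{equation}

\pt{2} The first equation in (\ref{hdiff}) gives $\pr{\tilde Wh_y}{\tilde g}=\pr{h-h_y}{(L+W)\tilde g}$. Therefore
\begin{align}
\pr h{(\tilde W-W)\tilde g}&=\pr{h-h_y}{(\tilde W-W)\tilde g}+\pr{\tilde Wh_y}{\tilde g}-\pr{Wh_y}{\tilde g}\notag\\
&=\pr{h-h_y}{(L+\tilde W)\tilde g}-\pr{Wh_y}{\tilde g}.\label{second}
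\end{align}
Add (\ref{first}) and (\ref{second}), and use the translate of the third equation in (\ref{eqs}).
\end{proof}

\noindent{\bf Remark}: One can read $h$ as the probability that a diffusion with jumps avoids the trap $W$ during its lifetime, and $h_y$ as the probability that it avoids both $W$ and $\tau_yW$. Comparisons with displaced traps also occur in the ``Pascal principle'' \cite{MOBC03}. No result of that kind is used here.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Lemmas \ref{lem:avg} and \ref{lem:key} give $N\ge0$. For strict monotonicity we need a lower bound on $N/D$ that survives the limits $m\to1$ and $j\to\infty$. For admissible $\V$ and $b>0$, let $\psi:=G_b\V_1>0$ and
\begin{equation}\label{F}
\begin{gathered}
F:=\int Y_{4b}(y)\,K_b\big[(\tau_y\V_1)\,K_b\,\tau_y(\psi*\psi)\big]\,dy,\\
c_b(\V):=\int\min\{F(x),F(-x)\}\,dx .
\end{gathered}
\end{equation}
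Since $\psi*\psi$ is bounded and $\V_1$ is integrable, $c_b(\V)$ is finite.

\begin{Lemma}\label{lem:c}
For admissible $\V$ and all $j\ge1$, we have $c_b(\V_j)\ge c_b(\V)>0$.
\end{Lemma}

\begin{proof}
Replacing $\V$ by $\V_j$ leaves $\V_1$ unchanged and increases $K_b$. This gives the first inequality.

We claim that if $f\ge0$, then $K_bf>0$ almost everywhere on $\{f>0\}\setminus B$. Otherwise there is a bounded set $Z\subset B^c$ of positive measure on which $K_bf=0$ and $f\ge\delta>0$. Then $\pr{1_Z}{K_b1_Z}=0$. Choose a real $\chi\in C_c^\infty(B^c)$ with $\pr\chi{1_Z}\ne0$. By the Cauchy--Schwarz inequality,
\[
\pr\chi{1_Z}^2\le\pr{1_Z}{K_b^{\V_j}1_Z}\int_{B^c}\big(|\nabla\chi|^2+(4b+\V)\chi^2\big).
\]
The integral is finite, so the right side tends to zero as $j\to\infty$. This contradiction proves the claim.

Applying the claim twice, we see that for each $y$ the integrand defining $F$ is positive at almost every $x\notin B$ with $\V_1(x-y)>0$. By Tonelli's theorem, $F>0$ almost everywhere outside $B$. Since $B=-B$, we get $c_b(\V)>0$.
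\end{proof}

\begin{Lemma}\label{lem:strict}
In the setting of Section \ref{sec:key}, if $b\ge e+\frac14$, then $N\ge8c_b(\V)\,e^2\rho^2D$.
\end{Lemma}

\begin{proof}
Let $k:=1-m+P^*h\ge0$. By (\ref{avg}), (\ref{key}) and (\ref{D}),
\begin{equation}\label{k}
k(x)+k(-x)\ge2(1-m)+\rho\pr h{Pu}=2\rho D+2(1-m)^2\ge2\rho D .
\end{equation}
Equation (\ref{h}) says that $h=4eK_e^\V k$. Similarly, since $h_y\le h$,
\[
h_y=4eK_e^{\V+\tau_y\V}(1-m+P^*h_y)\le4eK_e^{\V+\tau_y\V_1}k .
\]
By the resolvent identity, and because $4e+\tau_y\V_1\le4b$,
\[
h-h_y\ge4eK_e^\V(\tau_y\V_1)K_e^{\V+\tau_y\V_1}k\ge4eK_b(\tau_y\V_1)K_b\,k .
\]
Also $u\ge\varphi_e\ge\psi$ by (\ref{phi}), so $Pu\ge\rho\,\psi*\psi$. Finally, $Y\ge4eY_{4b}$. We insert these three bounds in Lemmas \ref{lem:avg} and \ref{lem:key}, and use the symmetry of $K_b$:
\[
N\ge\frac12\int Y(y)\pr{h-h_y}{\tau_yPu}\,dy\ge8e^2\rho\,\pr kF .
\]
The function $\min\{F(x),F(-x)\}$ is even, so (\ref{k}) gives $\pr kF\ge\rho D\,c_b(\V)$.
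\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemma \ref{lem:exist}(c).

For (ii), put $b=e_0+\frac14$ and assume first that $\V$ is bounded. For $0<\mu<1$, Lemma \ref{lem:exist}(a) provides a unique $r_\mu(e)\in(0,\rho(e))$ with $m(e,r_\mu(e))=\mu$. It also shows that $r_\mu(e)\to\rho(e)$ as $\mu\to1$. Since $\partial_\rho m>0$, the function $r_\mu$ is $C^1$. By Lemmas \ref{lem:deriv} and \ref{lem:strict}, for $e\le e_0$,
\[
r_\mu'(e)=-\frac{\partial_em}{\partial_\rho m}=\frac{r_\mu(e)}e\,\frac ND\ge8c_b(\V)\,e\,r_\mu(e)^3 .
\]
Thus $(r_\mu^{-2})'\le-16c_b(\V)\,e$. Integrating from $e_1$ to $e_2$ and letting $\mu\to1$, we obtain (\ref{quant}) with $c=8c_b(\V)$.

Now let $\V$ be any admissible potential. By Lemma \ref{lem:c}, every $\rho_j$ satisfies (\ref{quant}) with the same constant $c=8c_b(\V)>0$. By Lemma \ref{lem:trunc}, so does $\rho$.

For (iii), Lemma \ref{lem:cont} gives the concavity and the limits at $0$ and $\infty$. A finite concave function on $(0,\infty)$ is locally Lipschitz, hence so is $\rho(e)$. By (\ref{quant}), $\rho(e)$ is injective and its inverse is locally Lipschitz.
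\end{proof}

\section{Proof of Theorem \ref{sign}}\label{sec:sign}

We choose the solution first and read off the potential. The same device, applied to the Poisson kernel, gives the explicit positive solution in \cite{CJL21}.

Take $e=\frac14$, and write $p=\rho u$ and $r=|x|$. Then (\ref{simple}) and (\ref{mass}) become
\begin{equation}\label{inverse}
s:=2(1-\Delta)p-p*p=2\V\,(\rho-p),\qquad\int p=1 .
\end{equation}
We will construct a radial $p$ and a number $\rho>0$ such that $s$ and $\rho-p$ have the same sign everywhere. The constants $c,C>0$ below do not depend on the parameters $n,t\ge1$.

\pt{1} {\bf Weights.} Let $w=(1+r^2)^{-(d+3)/2}$ and $w_t(x)=t^{-d}w(x/t)$. Then
\begin{equation}\label{ww}
w*w_t\le Cw_t .
\end{equation}
Indeed, $w_t(x-y)\le Cw_t(x)$ if $|y|\le\max\{|x|/2,t\}$, and $w(y)\le Cw_t(x)$ otherwise.

Let $q_t$ be the Poisson kernel, the probability density proportional to $t(t^2+r^2)^{-(d+1)/2}$. Put $\sigma_t:=2q_t-q_t*q_t=2q_t-q_{2t}$. The explicit formula at $t=1$ and scaling give
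\begin{equation}\label{poisson}
cw_t\le\sigma_t\le Cw_t,\qquad|\Delta q_t|\le Cw_t .
\end{equation}

\pt{2} {\bf A function with the right signs.} Let $\gamma$ be a smooth radial probability density supported in $\{r<1\}$, and let $\beta=\int|x|^2\gamma\in(0,1)$. Let $\omega$ be smooth and radial, equal to $16-r^2$ for $r\le7$, negative for $r>4$, and equal to $-w$ for large $r$. Then
\[
\gamma*\omega=16-\beta-r^2\quad(r\le6),\qquad\gamma*\omega\le-cw\quad(r\ge6).
\]
Put $\eta:=n^2\gamma+n\omega$. It satisfies
\begin{equation}\label{eta}
\eta\ge12n\quad(r\le2),\qquad\eta=n(16-r^2)\quad(2\le r\le6),\qquad\eta<0\quad(r\ge6).
\end{equation}
By (\ref{ww}),
\[
s_\eta:=2(1-\Delta)\eta-\eta*\eta=-n^4\gamma*\gamma-2n^3\gamma*\omega+O(n^2w),
\]
and the gradient of the error is $O(n^2)$. The function $\gamma*\gamma$ is non-negative and vanishes for $r\ge2$. Hence, for large $n$,
\begin{equation}\label{signs}
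s_\eta<0\quad(r\le2),\qquad\partial_rs_\eta>0\quad(2\le r\le6),\qquad s_\eta>0\quad(r\ge6).
\end{equation}
The unique zero $R_n$ of $s_\eta$ tends to $\sqrt{16-\beta}$. So $\frac12n\beta<\eta(R_n)<2n$ for large $n$.

\pt{3} {\bf Correcting the mass.} Let $p:=\eta+q_t-\eta*q_t$, so that $\int p=1$. With $\delta$ the Dirac mass, $\delta-p=(\delta-\eta)*(\delta-q_t)$. Taking the convolution square of this identity, and using (\ref{ww}) and (\ref{poisson}), we get
\begin{align*}
s-s_\eta&=(\delta-\eta)*(\delta-\eta)*\sigma_t-2(\delta-\eta)*\Delta q_t\\
&=n^4\gamma*\gamma*\sigma_t+O(n^3w_t)\ \ge\ (cn^4-Cn^3)\,w_t .
\end{align*}
Fix $n$ so large that this is non-negative and the conclusions of step 2 hold.

As $t\to\infty$, we have $p\to\eta$ and $s\to s_\eta$ uniformly on $\R^d$, together with their gradients. Fix $t$ large. Then $s$ also satisfies (\ref{signs}); for $r\ge6$ this is because $s\ge s_\eta$. So $s$ has a single zero $R$, which is simple and close to $R_n$. Put $\rho:=p(R)\in(\frac12n\beta,2n)$. By (\ref{eta}),
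\[
p>11n\quad(r\le2),\qquad\partial_rp<0\quad(2\le r\le6),\qquad p<\tfrac14n\beta\quad(r\ge6).
\]
Thus $s$ and $\rho-p$ are both negative for $r<R$ and positive for $r>R$, and both have a simple zero at $R$. Moreover $\rho-p>\frac14n\beta$ for $r\ge6$.

The function $\V:=s/(2(\rho-p))$ is therefore smooth, radial, strictly positive and $O(w)$. By (\ref{inverse}), $u=p/\rho$ solves (\ref{simple}) and (\ref{mass}), hence also (\ref{energy}). Finally $u(0)>1$, while $u<0$ at $r=5$, where $p$ is close to $-9n$. \qed

\section{Proof of Theorem \ref{convex}}\label{sec:convex}

We continue the solution to complex values of $z=4e$ and apply Cauchy's estimates. Let $\mathcal B$ be the open ball of radius $\frac12$ in the space of even complex $L^\infty$ functions. For $v\in\mathcal B$ and $|\arg z|<\frac\pi6$, put $S=\V(1-v)$ and $\widehat S(\xi)=\int S(x)\cos(\xi\cdot x)\,dx$. Define $\Phi(z,v)$ to be the inverse Fourier transform of
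\begin{equation}\label{Phi}
\frac{2\widehat S(\xi)/z}{1+\xi^2/z+\sqrt{(1+\xi^2/z)^2-\widehat S(\xi)/\widehat S(0)}} .
\end{equation}

\pt{1} The values of $1-v$ lie in the sector $|\arg|\le\frac\pi6$. So do $\widehat S(0)\ne0$ and $\widehat S(0)-\widehat S(\xi)=\int S(x)(1-\cos(\xi\cdot x))\,dx$. The radicand equals
\[
\frac{2\xi^2}z+\frac{|\xi|^4}{z^2}+\frac{\widehat S(0)-\widehat S(\xi)}{\widehat S(0)} .
\]
It therefore lies in $|\arg|\le\frac\pi3$, and it is non-zero for $\xi\ne0$. With the principal square root, (\ref{Phi}) is holomorphic in $(z,v)$ and bounded in modulus by $4|\widehat S(\xi)|/(|z|+\xi^2)$. Since $d\le3$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{small}
\|\Phi(z,v)\|_\infty\le(2\pi)^{-d}\|\widehat\Phi(z,v)\|_1\le C\|\V\|_2\,|z|^{d/4-1}.
\end{equation}
As $\widehat\Phi$ is pointwise holomorphic and locally bounded in $L^1$, the map $\Phi$ is holomorphic with values in $L^\infty$.

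For large $|z|$ we have $\|\Phi\|_\infty\le\frac18$ on $\mathcal B$. By Cauchy's estimate, $\Phi(z,\cdot)$ is then a contraction, with constant $\frac12$, of the closed ball of radius $\frac14$. Its fixed point $v_z$ is a uniform limit of iterates, so it is holomorphic in $z$.

\pt{2} Let $z=4e$ be real, and let $u$ be the solution from Theorem \ref{main}. It is even, by uniqueness. With $S=\V(1-u)$, the Fourier transform of (\ref{simple}) is $(\xi^2+z)\widehat u=\widehat S+\frac z2\rho\,\widehat u^2$, and (\ref{energy}) says that $\rho=z/(2\widehat S(0))$. As in \cite[Section 4]{CJL20}, we solve this quadratic equation. The bound $\rho\widehat u\le1$ selects the root (\ref{Phi}), with $v=u$. Since $0\le S\le\V$, the estimate (\ref{small}) holds for $u$ too. Hence $u=v_z$ for large $e$.

\pt{3} The holomorphic function $I(z)=\int\V(1-v_z)$ tends to $\int\V>0$ as $|z|\to\infty$ in the sector. By Cauchy's estimates on discs of radius $z/4$, both $zI'(z)$ and $z^2I''(z)$ tend to zero along the real axis. Since $1/\rho=2I(z)/z$, for large real $z$ we get
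\[
\partial_z\frac1\rho=\frac{2(zI'-I)}{z^2}<0,\qquad\partial_z^2\frac1\rho=\frac{2(z^2I''-2zI'+2I)}{z^3}>0 .
\]
So $e=f(1/\rho)$ for large $\rho$, with $f$ analytic and $f''>0$. Therefore $\partial_\rho^2(\rho e)=\rho^{-3}f''(1/\rho)>0$. \qed

\section{Open problems}\label{sec:open}

\pt{1} {\bf Convexity at intermediate densities.} Since $\rho(e)$ is increasing, the convexity of $\rho e(\rho)$ is equivalent to that of $1/\rho(e)$. Theorem \ref{main} shows that $1/(e\rho(e))$ is log-convex, which is not enough. We have not found a second order version of Lemma \ref{lem:key}.

\pt{2} {\bf Unphysical solutions.} The potential in Theorem \ref{sign} is built for the purpose. It would be useful to have conditions on $\V$ under which every integrable solution satisfies $u\le1$.

\pt{3} {\bf The other equations of Lieb's approach.} Our proof uses that the linearized equation has a positivity preserving inverse. We do not know a substitute for this property for the more accurate equations described in \cite{Li63,Ja22}.

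\end{document}
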